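\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Folk Adiabatic Theorem]{The Folk Adiabatic Theorem for Ground States: the Inverse Square of the Gap and a Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the error of adiabatic evolution along a $C^2$ path of Hamiltonians with a simple ground state is at most $12M/(Tg_*^2)$. Here $T$ is the running time, $g_*$ is the minimal gap, and $M$ is linear in the first two derivatives of the path. This establishes the inverse square rule of adiabatic quantum computation, with no logarithmic loss and no smooth switching. We also show that the squared error, integrated over $T$, equals an explicit integral along the path. This sum rule justifies the local adiabatic condition of Roland--Cerf and van Dam--Mosca--Vazirani for every gap profile and for most running times.
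\end{abstract}

\maketitle

\section{Introduction}\label{s.1}

The proposal of Farhi, Goldstone, Gutmann and Sipser \cite{FGGS} to compute by adiabatic evolution rests on a rule for the running time, often called the folk adiabatic theorem:
\begin{equation}\label{e.folk}
T\gg\frac{\|V\|}{g_*^2}.
\end{equation}

In this formula, a system starts in the ground state of a Hamiltonian $H_0$ and is driven at constant speed, in total time $T$, along the segment $H(s)=H_0+sV$, $0\le s\le 1$. The distance from the lowest eigenvalue of $H(s)$ to the rest of the spectrum is $g(s)$, and $g_*=\min g$. The claim is that under \eqref{e.folk} the system ends near the ground state of $H(1)$, whatever the dimension.

Van Dam, Mosca and Vazirani \cite{DMV} and Roland and Cerf \cite{RC} applied the rule to each short piece of the segment. This leads to the \emph{local adiabatic condition}
\begin{equation}\label{e.local}
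\frac{ds}{dt}=\frac{g(s)^2}{\lambda\|V\|},\qquad T=\lambda\|V\|\int_0^1\frac{ds}{g(s)^2},\qquad\lambda\gg1,
\end{equation}
which is responsible for the quadratic speedup of adiabatic search.

Both rules are in constant use, but the rigorous descendants of Kato's adiabatic theorem \cite{K} give less; see the review \cite{AL}. Marzlin and Sanders \cite{MS} showed that criteria of this kind can fail for oscillating paths. The standard estimate, due to Jansen, Ruskai and Seiler \cite{JRS}, bounds the transition amplitude along a $C^2$ path by
\begin{equation}\label{e.jrs}
\frac1T\left(\frac{\|H'(0)\|}{g(0)^2}+\frac{\|H'(1)\|}{g(1)^2}+\int_0^1\Big(\frac{\|H''\|}{g^2}+7\,\frac{\|H'\|^2}{g^3}\Big)ds\right).
\end{equation}
In terms of the minimal gap, this asks for $T\gg g_*^{-3}$. If the motion is switched on and off smoothly, the exponent can be lowered to $2+\delta$ \cite{R}. The best general result known to us is that of Elgart and Hagedorn \cite{EH}, who reach $g_*^{-2}|\log g_*|^{6\alpha}$ for switching of Gevrey class $\alpha>1$.

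For the schedule \eqref{e.local}, the last term in \eqref{e.jrs} is of order $\lambda^{-1}\|V\|\int ds/g$. This loses a logarithm for adiabatic search and up to a factor $1/g_*$ in general. Modified schedules remove the loss under assumptions on the shape of $g$ \cite{AnL,GA}. A cost of order $g_*^{-2}$ was obtained by Chiang, Xu and Somma \cite{CXS} for a different procedure, the randomization method of \cite{BKS}, which imitates a long sequence of measurements by evolutions of independent random lengths.

It has thus remained to decide whether \eqref{e.folk} and \eqref{e.local} are correct for the adiabatic evolution itself. We prove that \eqref{e.folk} is correct as it stands. More generally, for ground states the cubic term in \eqref{e.jrs} can be deleted, at the price of an absolute constant and of replacing $g$ by $g_*$. We prove that \eqref{e.local} gives an error $O(1/\lambda)$ for all $\lambda$ outside a set of bounded Lebesgue measure, with absolute constants. A single random choice of the running time therefore suffices. We do not know whether this exceptional set can be removed, but we show that on it one loses at most the square root of a logarithm.

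Two consequences of the positivity of the Hamiltonian above its ground state energy drive the proofs. The propagator is contractive for $T$ in a complex half-plane, which gives an exact sum rule. Also, the logarithmic derivative of the quadratic form of the Hamiltonian obeys a Riccati inequality.

Section~\ref{s.2} fixes the notation and states three theorems, which are proved in Section~\ref{s.3}. Appendix~\ref{a.1} uses two-level systems to show that the running times are optimal up to constants.

\section{Setting and Main Results}\label{s.2}

Let $\cH$ be a separable Hilbert space of dimension at least two, with inner product linear in the second argument. By a \emph{path} we mean a norm Lipschitz family $H(s)$, $0\le s\le1$, of bounded self-adjoint operators such that $E(s)=\min\operatorname{spec}H(s)$ is a simple isolated eigenvalue for every $s$. We set
$$
K(s)=H(s)-E(s),\qquad g(s)=\min\big(\operatorname{spec}K(s)\setminus\{0\}\big),\qquad g_*=\min_s g(s)>0 .
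$$
The ground state projection is as regular as $H$, by the Riesz formula. Hence there is a Lipschitz family of unit vectors $\psi(s)$ with
$$
K\psi=0,\qquad\ip{\psi}{\psi'}=0,
$$
and $\psi$ is $C^2$ if $H$ is. The reduced resolvent $R(s)$ is the inverse of $K(s)$ on $\psi(s)^\perp$, extended by $R\psi=0$.

For $T\in\bbC$, let
\begin{equation}\label{e.U}
i\partial_sU_T(s)=TK(s)U_T(s),\qquad U_T(0)=I .
\end{equation}
For $T>0$ this is the Schr\"odinger evolution with running time $T$, with the dynamical phase removed. For real $T$, the \emph{adiabatic error} is
$$
\e(T)=\|\psi(1)-U_T(1)\psi(0)\| .
$$
The amplitude $a(T)=\ip{\psi(1)}{U_T(1)\psi(0)}$ is an entire function. The probability of missing the final ground state is $1-|a(T)|^2\le\e(T)^2$.

Finally, the \emph{action} of the path is
$$
\cA=\int_0^1\rho(s)\,ds,\qquad\rho=\ip{\psi'}{R\psi'}.
$$
In finite dimension, $\rho=\sum_{n\ge1}|\ip{\psi_n}{H'\psi}|^2/(E_n-E)^3$, where $\psi_n$ and $E_n$ are the excited states and their energies. Our first result is the sum rule.

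\begin{theorem}\label{t.sum}
For every path,
\begin{equation}\label{e.sum}
\frac1{2\pi}\int_\bbR\e(T)^2\,dT=\cA .
\end{equation}
Moreover, if $z_j$ are the zeros of $a$ in the open lower half-plane, counted with multiplicity, then
\begin{equation}\label{e.log}
\frac1{2\pi}\int_\bbR\log\frac1{|a(T)|^2}\,dT+2\sum_j|\Im z_j|=\cA .
\end{equation}
\end{theorem}

For a non-constant path of class $C^2$ we put
$$
M=\|H'(0)\|+\|H'(1)\|+\int_0^1\|H''(s)\|\,ds .
$$

\begin{theorem}\label{t.global}
For every such path and every $T>0$,
\begin{equation}\label{e.global}
\e(T)\le\frac{12\,M}{T\,g_*^2}.
\end{equation}
In particular, $\e(T)\le24\|V\|/(Tg_*^2)$ for $H(s)=H_0+sV$.
\end{theorem}

To state the local version, let $v=M/2$, so that $v=\|V\|$ for a segment. In practice only a lower bound for the gap is known, so let $\gamma$ be any measurable function with $\inf\gamma>0$ and $\gamma\le g$. For $\lambda>0$ we traverse the path at the speed
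$$
\frac{ds}{dt}=\frac{\gamma(s)^2}{\lambda v}.
$$
This takes the time $\lambda T_\gamma$, where $T_\gamma=v\int_0^1\gamma^{-2}ds$. We denote the resulting adiabatic error by $\e_\gamma(\lambda)$.

\begin{theorem}\label{t.local}
{\rm(a)} For every non-constant $C^2$ path and every such $\gamma$,
$$
\int_0^\infty\e_\gamma(\lambda)^2\,d\lambda\le2\pi .
$$

{\rm(b)} If $H(s)=H_0+sV$ and $\gamma$ is Lipschitz with constant $2\|V\|$, then there is a function $r\ge0$ with
$$
\e_\gamma(\lambda)\le\frac{3+r(\lambda)}{\lambda},\qquad\int_0^\infty r(\lambda)^2\,d\lambda\le200\pi .
$$

{\rm(c)} If $H(s)=H_0+sV$ and $\gamma=g$, then for every $\lambda>0$,
$$
\e_g(\lambda)\le\frac{52}{\lambda}\Big(1+\log_2\frac{\max g}{g_*}\Big)^{1/2}.
$$
\end{theorem}

\begin{remark}
By the min-max principle, the gap of a segment is Lipschitz with constant $2\|V\|$, so (b) covers \eqref{e.local}. It shows that $\e_g(\lambda)\le(3+c)/\lambda$ outside a set of measure at most $200\pi/c^2$. By (a), if $\lambda$ is drawn uniformly from an interval of length $2\pi/p$, the ground state is found with probability at least $1-p$. No constant depends on the dimension, on $\|H_0\|$, or on the shape of the gap.
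\end{remark}

\begin{remark}
The sum rule identifies the best schedule in the mean square sense. Let $H$ be $C^1$, and let $\sigma$ be an increasing bi-Lipschitz map of $[0,1]$ onto itself. The path $H\circ\sigma$ has action
\begin{equation}\label{e.repar}
\cA_\sigma=\int_0^1\dot\sigma(u)^2\rho(\sigma(u))\,du\ \ge\ \ell^2,\qquad\ell=\int_0^1\sqrt\rho\,ds .
\end{equation}
The value $\ell^2$ is approached by taking $\dot\sigma$ proportional to $(\rho(\sigma)+\delta)^{-1/2}$ and letting $\delta\downarrow0$. If $L=\int\|\psi'\|ds$, then $\ell^2\le L^2/g_*$. Thus adiabatic evolution with one random running time of order $L^2/(pg_*)$ fails with probability at most $p$. This matches the cost of the randomization method \cite{BKS,CXS}.
\end{remark}

\begin{remark}
Suppose instead that the $k$ lowest eigenvalues of a $C^2$ family $H(s)$, which may cross, are separated by at least $g_*$ from the rest of the spectrum. Let $P(s)$ be their spectral projection and $U$ the propagator for running time $T$. The Hamiltonian induced on $\bigwedge^k\cH$ has a simple ground state and gap at least $g_*$, and its constant $M$ is at most $k$ times that of $H$. Its amplitude $|a(T)|$ is the product of the cosines of the principal angles between the ranges of $UP(0)$ and $P(1)$. Theorem~\ref{t.global} therefore gives
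$$
\|(I-P(1))UP(0)\|\le\frac{12\,kM}{Tg_*^2}.
$$
We make no claim about eigenvalues in the interior of the spectrum.
\end{remark}

\begin{remark}
For a two-level system, a change of frame and of time turns \eqref{e.log} into the first trace formula of Zakharov and Shabat \cite{ZS}. Denisov \cite{D} used inequalities of this type for evolutions generated by $k\Lambda+V(t)$, with $\Lambda$ fixed and $k$ generic. As in those works, and as in the sum rule for canonical systems in \cite{DEY}, we compute an integral over the real line from values of the propagator on the imaginary axis. Lemma~\ref{l.parseval} below is a relative of the Parseval identity for canonical systems \cite{dB}. The first bound in \eqref{e.alpha} is essentially the observation behind the path length estimate of \cite{CXS}, and the integration by parts \eqref{e.parts} goes back to Kato \cite{K}.
\end{remark}

\section{Proof of the Main Theorems}\label{s.3}

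Write $U_T(1,s)=U_T(1)U_T(s)^{-1}$, so that $\partial_sU_T(1,s)=iT\,U_T(1,s)K(s)$. Since $K\psi=0$,
\begin{equation}\label{e.duhamel}
\psi(1)-U_T(1)\psi(0)=\int_0^1U_T(1,s)\psi'(s)\,ds .
\end{equation}

\begin{lemma}\label{l.parseval}
Consider any path. If $h\in L^2([0,1];\cH)$ and $h(s)\perp\psi(s)$ for almost every $s$, then
$$
\frac1{2\pi}\int_\bbR\Big\|\int_0^1U_T(1,s)h(s)\,ds\Big\|^2dT=\int_0^1\ip{h}{Rh}\,ds .
$$
\end{lemma}

\begin{proof}
Call the right-hand side $N$. For $z\in\bbC$, let $w=w_z$ solve
$$
w'=h-izKw,\qquad w(0)=0,
$$
so that $w_z(1)=\int_0^1U_z(1,s)h(s)\,ds$. Define the entire function
$$
f(z)=\int_0^1\ip{h}{w_z}\,ds .
$$
We have
\begin{equation}\label{e.energy}
(\|w\|^2)'=2\Re\ip hw+2\,\Im z\,\ip w{Kw}.
\end{equation}
Since $K\ge0$, it follows that $\|w\|\le\int_0^1\|h\|\,ds$ for $\Im z\le0$. Hence $f$ is bounded in the closed lower half-plane. For real $T$, \eqref{e.energy} gives $2\Re f(T)=\|w_T(1)\|^2$. The Poisson formula now yields
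\begin{equation}\label{e.poisson}
y\,\Re f(-iy)=\frac1{2\pi}\int_\bbR\|w_T(1)\|^2\,\frac{y^2}{T^2+y^2}\,dT,\qquad y>0 .
\end{equation}
By monotone convergence, it suffices to prove that
\begin{equation}\label{e.limit}
\lim_{y\to\infty}yf(-iy)=N .
\end{equation}

Let $z=-iy$. As $h\perp\psi$, we have $h=KRh$ and
$$
2|\ip hw|\le y^{-1}\ip h{Rh}+y\ip w{Kw}.
$$
Inserting this in \eqref{e.energy} and integrating, we get
$$
\sup_s\|w(s)\|^2\le\frac Ny,\qquad y^2\int_0^1\ip w{Kw}\,ds\le N .
$$
Since $\|Kw\|^2\le\|K\|\ip w{Kw}$, the functions $w'=h-yKw$ stay bounded in $L^2$ as $y\to\infty$. Their integrals against step functions tend to zero, because $w\to0$ uniformly. Thus $w'\to0$ weakly in $L^2$, and
$$
yf(-iy)=\int_0^1\ip{Rh}{yKw}\,ds=\int_0^1\ip{Rh}{h-w'}\,ds\longrightarrow N .
$$
This is \eqref{e.limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sum}]
The identity \eqref{e.sum} follows from \eqref{e.duhamel} and Lemma~\ref{l.parseval} with $h=\psi'$.

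For this $h$ we have $w_z=\psi-U_z\psi(0)$ and $\ip\psi{w_z}'=\ip{\psi'}{w_z}$. Hence $f=1-a$, and \eqref{e.limit} gives
\begin{equation}\label{e.loglimit}
\lim_{y\to\infty}y\log\frac1{|a(-iy)|}=\cA .
\end{equation}
In the lower half-plane $U_z(1)$ is a contraction, so $|a|\le1$ there. The singular inner factor of $a$ has no mass on $\bbR$, since $a$ is entire, and none at infinity, since $a(-iy)\to1$. With $z_j=\xi_j-i\eta_j$, the inner-outer factorization reads
$$
y\log\frac1{|a(-iy)|}=\frac1{2\pi}\int_\bbR\log\frac1{|a(T)|^2}\,\frac{y^2\,dT}{T^2+y^2}+\sum_j\frac y2\log\Big(1+\frac{4y\eta_j}{\xi_j^2+(y-\eta_j)^2}\Big).
$$
The $j$-th term of the sum is non-negative and tends to $2\eta_j$. By Fatou's lemma and \eqref{e.loglimit}, $\sum\eta_j<\infty$. For $y\ge2\sup_j\eta_j$, the $j$-th term is at most $8\eta_j$. Dominated convergence in the sum and monotone convergence in the integral give \eqref{e.log}.
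\end{proof}

From now on the path is $C^2$. We introduce
$$
\alpha=\ip{\psi'}{K\psi'}^{1/2},\qquad\chi=R\psi',\qquad\zeta=2R^2K'\psi'+RK'\chi .
$$
Differentiating $K\psi=0$ twice gives
\begin{equation}\label{e.derivatives}
K\psi'=-K'\psi,\qquad K\psi''=-2K'\psi'-K''\psi .
\end{equation}
Pairing these relations with $\psi$, we find $\ip\psi{K'\psi}=0$ and $\ip\psi{K''\psi}=2\alpha^2$. That is,
$$
E'=\ip\psi{H'\psi},\qquad E''=\ip\psi{H''\psi}-2\alpha^2 .
$$
Consequently,
\begin{equation}\label{e.alpha}
\int_0^1\alpha^2\,ds\le\frac M2,\qquad\|K'\|\le2\|H'\|,\qquad K''\le\kappa:=2\|H''\|+2\alpha^2 .
\end{equation}
Since $\psi'\perp\psi$ and $\chi=-R^2H'\psi$, the spectral theorem gives, at each $s$,
\begin{equation}\label{e.pointwise}
\|\psi'\|\le\frac{\alpha}{g^{1/2}},\qquad\rho\le\frac{\alpha^2}{g^2},\qquad\|\chi\|\le\min\Big\{\frac{\alpha}{g^{3/2}},\frac{\|H'\|}{g^2}\Big\}.
\end{equation}

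The function $\chi$ is $C^1$. From $K\chi=\psi'$ and $\ip\psi\chi=0$ we obtain $K\chi'=\psi''-K'\chi$ and $\ip\psi{\chi'}=-\rho$. Together with $R\psi''=R^2K\psi''$ and \eqref{e.derivatives}, this shows that
\begin{equation}\label{e.chi}
\chi'=-\rho\,\psi-R^2H''\psi-\zeta .
\end{equation}
Integrating the derivative of $U_T(1,s)\chi(s)$ and using \eqref{e.duhamel}, we arrive at
\begin{equation}\label{e.parts}
iT\big(\psi(1)-U_T(1)\psi(0)\big)=\chi(1)-U_T(1)\chi(0)-\int_0^1U_T(1,s)\chi'(s)\,ds .
\end{equation}

If $\zeta$ is estimated through the norm of $K'$, an extra power of the gap appears. We measure $K'$ relative to $K$ instead. For $m>0$, let
$$
\beta_m=\big\|(K+m)^{-1/2}K'(K+m)^{-1/2}\big\| .
$$
At a given point $\beta_m$ can be of order $M/m$, but its mean square is much smaller.

\begin{lemma}\label{l.riccati}
For every $m>0$,
\begin{equation}\label{e.beta}
\int_0^1\beta_m^2\,ds\le\frac{6M}m .
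\end{equation}
Moreover, at every $s$ with $g(s)\ge m$,
\begin{equation}\label{e.zeta}
\|\zeta\|\le6\,\alpha\,\beta_m\,g^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $A=K+m\ge m$. For a fixed unit vector $x$, let
$$
q_x(s)=\frac d{ds}\log\ip x{A(s)x}=\frac{\ip x{K'(s)x}}{\ip x{A(s)x}} .
$$
By \eqref{e.alpha},
$$
q_x'+q_x^2=\frac{\ip x{K''x}}{\ip x{Ax}}\le\frac\kappa m .
$$
The functions $q_x$ and $q_x'$ are bounded uniformly in $x$ and $s$, and $\kappa$ is continuous. Hence $b_+=\sup_xq_x$ and $b_-=\inf_xq_x$ are Lipschitz, and as $\delta\downarrow0$,
$$
q_x(s+\delta)\le q_x(s)-\delta\,q_x(s)^2+\delta\,\frac{\kappa(s)}m+o(\delta)
$$
uniformly in $x$. On a bounded interval, $q\mapsto q-\delta q^2$ is increasing once $\delta$ is small. We may therefore take either the supremum or the infimum over $x$, and we obtain
$$
b_\pm'+b_\pm^2\le\frac\kappa m\quad\text{almost everywhere}.
$$
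The choice $x=\psi(s)$ shows that $b_-(s)\le0\le b_+(s)$. Also $|b_\pm|\le\|K'\|/m$. Integration gives
$$
m\int_0^1b_+^2\,ds\le\|K'(0)\|+\int_0^1\kappa\,ds,\qquad m\int_0^1b_-^2\,ds\le\|K'(1)\|+\int_0^1\kappa\,ds .
$$
Since $\beta_m=\max\{b_+,-b_-\}$, we conclude from \eqref{e.alpha} that
$$
m\int_0^1\beta_m^2\,ds\le2\|H'(0)\|+2\|H'(1)\|+4\int_0^1\|H''\|\,ds+2M\le6M .
$$

Now suppose that $g(s)\ge m$. Then $A\le2K$ on $\psi^\perp$, so
\begin{gather*}
\|RA^{1/2}\|\le\sqrt2\,g^{-1/2},\qquad\|R^2A^{1/2}\|\le\sqrt2\,g^{-3/2},\\
\|A^{1/2}\psi'\|\le\sqrt2\,\alpha,\qquad\|A^{1/2}\chi\|\le\sqrt2\,\alpha\,g^{-1}.
\end{gather*}
Write $K'=A^{1/2}BA^{1/2}$, where $\|B\|=\beta_m$. The two terms of $\zeta$ are then bounded by $4\alpha\beta_mg^{-3/2}$ and $2\alpha\beta_mg^{-3/2}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.global}]
Take $m=g_*$. By \eqref{e.parts}, \eqref{e.chi}, \eqref{e.pointwise} and \eqref{e.zeta},
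$$
T\e(T)\le\frac{\|H'(0)\|+\|H'(1)\|}{g_*^2}+\int_0^1\Big(\frac{\alpha^2+\|H''\|}{g_*^2}+\frac{6\alpha\beta_m}{g_*^{3/2}}\Big)ds .
$$
The Cauchy--Schwarz inequality, \eqref{e.alpha} and \eqref{e.beta} give $\int_0^1\alpha\beta_m\,ds\le\sqrt3\,Mg_*^{-1/2}$. Therefore
\[
T\e(T)\le\Big(\frac32+6\sqrt3\Big)\frac M{g_*^2}\le\frac{12M}{g_*^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.local}]
Let $\Gamma=\int_0^1\gamma^{-2}ds$, so that $T_\gamma=v\Gamma$. Let $\sigma$ be the inverse of $s\mapsto\Gamma^{-1}\int_0^s\gamma^{-2}$. It is bi-Lipschitz, and $\dot\sigma=\Gamma\gamma(\sigma)^2$. By definition, $\e_\gamma(\lambda)$ is the adiabatic error of the path $H\circ\sigma$ at $T=\lambda T_\gamma$. In this proof $U_T$ denotes the propagator of $H\circ\sigma$, while $\psi,\rho,\alpha,\chi,\zeta$ refer to $H$.

(a) By \eqref{e.repar}, \eqref{e.pointwise} and \eqref{e.alpha}, the action of $H\circ\sigma$ is
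\begin{equation}\label{e.action}
\cA_\sigma=\Gamma\int_0^1\gamma^2\rho\,ds\le\Gamma\int_0^1\alpha^2\,ds\le T_\gamma .
\end{equation}
Apply \eqref{e.sum} and substitute $T=\lambda T_\gamma$.

(b) For the path $H\circ\sigma$, the role of $\chi$ is played by $\Gamma(\gamma^2\chi)\circ\sigma$. This function is Lipschitz, so \eqref{e.parts} remains valid. By \eqref{e.pointwise}, each boundary term has norm at most $T_\gamma$. Since $H''=0$, \eqref{e.chi} gives
$$
(\gamma^2\chi)'=-\gamma^2\rho\,\psi+k,\qquad k=2\gamma\gamma'\chi-\gamma^2\zeta\perp\psi .
$$
By \eqref{e.action}, the component along $\psi$ contributes at most $T_\gamma$ to the integral in \eqref{e.parts}. Thus $\lambda\,\e_\gamma(\lambda)\le3+r(\lambda)$, where
\begin{equation}\label{e.r}
r(\lambda)=\frac1{T_\gamma}\Big\|\int_0^1U_{\lambda T_\gamma}(1,u)h(u)\,du\Big\|,\qquad h=\Gamma\,\dot\sigma\,k\circ\sigma .
\end{equation}

From $\|K'\|\le2v$ and \eqref{e.pointwise} we get $\|\zeta\|\le6v\alpha g^{-5/2}$. Since $|\gamma'|\le2v$ and $\gamma\le g$, it follows that $\|k\|\le10v\alpha g^{-1/2}$. Hence
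$$
\int_0^1\ip h{(R\circ\sigma)h}\,du=\Gamma^3\int_0^1\gamma^2\ip k{Rk}\,ds\le100\,\Gamma^3v^2\int_0^1\alpha^2\,ds\le100\,T_\gamma^3 .
$$
Lemma~\ref{l.parseval}, applied to $H\circ\sigma$, now gives $\int_0^\infty r^2\,d\lambda\le200\pi$.

(c) For $\gamma=g$, \eqref{e.r} and unitarity give $r(\lambda)\le v^{-1}\int_0^1\|k\|\,ds$ for every $\lambda$. Let $m_j=2^jg_*$ and $S_j=\{s:m_j\le g(s)<2m_j\}$ for $j\ge0$. The number $n$ of non-empty sets $S_j$ is at most $1+\log_2(\max g/g_*)$.

For $m>0$, the logarithmic derivative of each form $\ip x{(K+m)x}$ is at most $\beta_m$ in absolute value. The second min-max value of $K+m$ is $g+m$, so $|g'|\le\beta_m(g+m)$ almost everywhere. On $S_j$ this gives $|g'|\le2\beta_{m_j}g$. By \eqref{e.pointwise} and \eqref{e.zeta},
$$
\|k\|\le10\,\alpha\,\beta_{m_j}\,g^{1/2}\quad\text{almost everywhere on }S_j .
$$
By \eqref{e.beta}, $\int_{S_j}g\beta_{m_j}^2\,ds\le12M=24v$. The Cauchy--Schwarz inequality yields
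$$
\int_0^1\|k\|\,ds\le10\,v^{1/2}(24vn)^{1/2}\le49\,v\sqrt n .
$$
Thus $\lambda\,\e_g(\lambda)\le3+49\sqrt n\le52\sqrt n$.
\end{proof}

\appendix

\section{Two-Level Systems and Sharpness}\label{a.1}

Let $X$ and $Z$ be the Pauli matrices
$$
X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
$$
The inverse square of the gap is already visible in the Landau--Zener formula \cite{Z}. We include a direct proof that neither time scale in Theorems~\ref{t.global} and~\ref{t.local} can be shortened by more than a constant factor.

\begin{proposition}
Let $H(s)=\frac12\big((2s-1)Z+g_*X\big)$ with $0<g_*\le\frac14$. This is a segment with $\|V\|=1$ and minimal gap $g_*$.

{\rm(a)} At constant speed, $\e(T)\ge1$ whenever $400<T\le10^{-3}g_*^{-2}$.

{\rm(b)} For every schedule, $\e(T)\ge1$ whenever $0<T\le\frac1\pi\int_0^1g^{-2}ds$.
\end{proposition}

\begin{proof}
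Since $\e^2=2-2\Re a$, it suffices to show that $|a|\le\frac12$. We use two facts. First, for $0<\delta\le\frac12$, the ground states at $\frac12-\delta$ and $\frac12+\delta$ lie, up to phases, within $g_*/(4\delta)$ of the first and second coordinate vectors, respectively. Second, during a time $t$ the propagator differs from a diagonal unitary matrix by at most $tg_*/2$, by Duhamel's formula.

For (b), take $\delta=\frac12$. Then $|a|\le g_*+Tg_*/2$. Since $g^2=(2s-1)^2+g_*^2$, we have $\int_0^1g^{-2}ds\le\pi/(2g_*)$, and hence $|a|\le\frac12$.

For (a), take $\delta=10/\sqrt T$. On $[0,\frac12-\delta]$ and on $[\frac12+\delta,1]$ the gap is at least $2\delta$. After rescaling, Theorem~\ref{t.global} bounds the error on each of these intervals by $6/(T\delta^2)=0.06$. Applying the two facts to the middle interval, we get
\[
|a|\le0.12+\frac{g_*}{2\delta}+Tg_*\delta\le0.12+11\,g_*\sqrt T\le\frac12 .\qedhere
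\]
\end{proof}

The last example is Rabi's resonance, the mechanism behind objections such as \cite{MS}. It shows that the term with $H''$ cannot be omitted from $M$. It also shows that, for general paths, a bound on the action does not exclude arbitrarily large exceptional running times.

\begin{proposition}
For every $T>\pi$ there is a smooth path with $g\equiv1$, $\|H'\|\le\pi/2$ and $\cA\le\pi^2/4$ such that $|a(T)|=\pi/T$.
\end{proposition}

\begin{proof}
Choose $\theta\in(0,\pi/2)$ with $T\sin\theta=\pi$, and put $\omega=T\cos\theta$. Let
$$
H(s)=\tfrac12D(s)\big(Z\cos\theta+X\sin\theta\big)D(s)^*,\qquad D(s)=e^{-i\omega sZ/2}.
$$
Then $g\equiv1$ and $\|H'\|=\frac12\omega\sin\theta\le\pi/2$, so $\rho\le\pi^2/4$. Up to scalar phases, $\psi(s)=D(s)\psi(0)$ and $U_T(s)=D(s)e^{-i\pi sX/2}$. Hence $|a(T)|=|\ip{\psi(0)}{X\psi(0)}|=\sin\theta$.
\end{proof}

\end{document}
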